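\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\nolinenumbers

\title{A Direct Proof that the Common Fragment of CTL with Past and LTL is Decidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\def\LTL{\textup{LTL}\xspace}
\def\CTL{\textup{CTL}\xspace}
\def\PCTL{\textup{PCTL}\xspace}
\def\APCTL{\textup{APCTL}\xspace}
\def\MSO{\textup{MSO}\xspace}
\def\AFL{\ensuremath{\mathrm{AFL}_\mu}\xspace}
\def\AWT{\textup{AWT}\xspace}
\def\DBW{\textup{DBW}\xspace}
\def\HWT{\ensuremath{\mathrm{HWT}_{cf}}\xspace}
\def\PSpace{\textup{\textsc{PSpace}}\xspace}
\def\ExpSpace{\textup{\textsc{ExpSpace}}\xspace}
\def\A{\mathsf{A}} \def\E{\mathsf{E}} \def\X{\mathsf{X}}
\def\F{\mathsf{F}} \def\G{\mathsf{G}} \def\Y{\mathsf{Y}}
\def\U{\mathbin{\mathsf{U}}} \def\R{\mathbin{\mathsf{R}}}
\def\Since{\mathbin{\mathsf{S}}}
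\def\val{\mathrm{val}}
\def\Nat{\mathbb{N}}

\begin{document}

\maketitle

\begin{abstract}
Linear-time and branching-time logics overlap in ways that are hard to describe effectively.
Benerecetti, Della Monica, Matteo, Mogavero and Puppis recently showed that the overlap between \LTL and \PCTL, that is, \CTL with \emph{past operators}, is decidable.
Their proof captures \PCTL by a new class of tree automata, and then appeals to earlier theorems that relate tree automata to word automata.

We give a short proof that needs neither step. It rests on one test.
An \LTL formula with $n$ subformulae has an equivalent in \PCTL if and only if there are no non-empty words $x,y,z$ such that it holds on $x(y^nz)^ny^\omega$ and fails on $x(y^nz)^\omega$.
If there are no such words, Ramsey's theorem leads to an equivalent formula with three universal path quantifiers nested.
If there are, a diagonal argument shows that the tree language of the formula is not even Borel.

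The test runs in polynomial space. Hence deciding whether an \LTL formula is expressible in \PCTL is \PSpace-complete, which improves the previous \ExpSpace bound.
\end{abstract}

\section{Introduction}

Given two formalisms $F_1$ and $F_2$, one would like to recognise the properties in their \emph{common fragment} $F_1\cap F_2$.
This calls for solving two \emph{membership problems}, $F_1\mapsto F_2$ and $F_2\mapsto F_1$, each asking whether a specification on the left has an equivalent on the right.
Over words, such questions can often be answered by testing an equation in a finite semigroup, as in Sch\"utzenberger's theorem~\cite{Sch65}.
Over infinite trees, no comparable method is available in general.

A prominent case is that of \LTL and \CTL. Here an \LTL formula with word language $L$ stands for the set $\triangle[L]$ of trees all of whose branches lie in $L$.
Clarke and Draghicescu settled $\CTL\mapsto\LTL$~\cite{CD88}.
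For the opposite problem, progress has come from varying the target.
Maidl~\cite{Mai00} and Boja\'nczyk~\cite{Boj08} treated the universal fragment of \CTL.
Kupferman and Vardi~\cite{KV05}, building on their work with Safra~\cite{KSV06}, treated the alternation-free $\mu$-calculus \AFL.
They showed that $\triangle[L]$ is definable in \AFL exactly when $L$ has a deterministic B\"uchi word automaton (\DBW), and that for \LTL formulae this question is in \ExpSpace and \PSpace-hard.

Benerecetti, Della Monica, Matteo, Mogavero and Puppis~\cite{BDMMP26} took as target \PCTL, the extension of \CTL with past operators, and its universal fragment \APCTL.
They proved that $\LTL\cap\APCTL=\LTL\cap\PCTL=\LTL\cap\AFL$, that $\LTL\mapsto\PCTL$ is in \ExpSpace and \PSpace-hard, and that $\PCTL\mapsto\LTL$ is decidable.
To this end they introduce counter-free hesitant weak tree automata (\HWT) and translate between these and \PCTL in both directions, using Gabbay's separation theorem and normal forms for safety and co-safety properties.
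They then pass from weak to non-deterministic B\"uchi tree automata by~\cite{MSS92}, from these to \DBW by~\cite{KSV06}, and take the algorithm from~\cite{KV05}.

This paper replaces that chain by a test on words. Let $\varphi$ be an \LTL formula with $n$ subformulae. An \emph{obstruction} for $\varphi$ is a triple $(x,y,z)$ of non-empty finite words such that
\[
  x\,(y^nz)^n\,y^\omega\models\varphi
  \qquad\text{and}\qquad
  x\,(y^nz)^\omega\not\models\varphi .
\]
For instance, $x=y=\{p\}$ and $z=\emptyset$ form an obstruction for $\F\G p$. Our first theorem says that obstructions are the only reason for which a translation can fail.

\begin{restatable}{theorem}{thmchar}\label{thm:char}
For an \LTL formula $\varphi$ with word language $L$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ has no obstruction;
\item $L$ is recognised by a counter-free \DBW;
\item $L$ is recognised by a \DBW;
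\item $\triangle[L]$ is definable in \APCTL;
\item $\triangle[L]$ is definable in \PCTL;
\item $\triangle[L]$ is definable in \AFL, that is, recognised by an alternating weak tree automaton;
\item $\triangle[L]$ is a Borel set.
\end{enumerate}
In particular, $\LTL\cap\APCTL=\LTL\cap\PCTL=\LTL\cap\AFL$.
\end{restatable}

The proof needs no description of the expressive power of \PCTL.
In one direction we write down a single formula. In the other we use only that the semantics of \PCTL is built from countable unions and intersections.
Apart from Ramsey's theorem and K\"onig's lemma, the one external ingredient is the classical theorem on star-free languages of \emph{finite} words.

Since the exponents in an obstruction are as small as $n$, the same test gives the decidability theorem of~\cite{BDMMP26}, now with matching bounds.

\begin{restatable}{theorem}{thmdec}\label{thm:dec}
The problem $\LTL\mapsto\PCTL$ is \PSpace-complete, and the problem $\PCTL\mapsto\LTL$ is decidable.
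\end{restatable}

By Theorem~\ref{thm:char}, the problems $\LTL\mapsto\DBW$ and $\LTL\mapsto\AFL$ of~\cite{KV05} are then \PSpace-complete too. We are not aware of an earlier proof of this.

Several ideas below are borrowed, although we prove them in the form we need.
Obstructions are a version, with bounded exponents, of Landweber's forbidden pattern~\cite{Lan69}; Kupferman and Sickert~\cite{KS21} also present this pattern by three words.
The congruence of Section~\ref{sec:cong} comes from the usual \LTL tableau~\cite{VW94} read from right to left, a view used in~\cite{PW13} to decide other fragments, and its exponent $n$ is a stuttering bound in the spirit of~\cite{KS05}.
Lemma~\ref{lem:dbw} follows the semigroup treatment of deterministic languages in~\cite{PP04}, and is closely related to the normal form for recurrence properties~\cite{MP90,CMP92}.
That a forbidden pattern makes a tree language non-Borel is part of the gap theorem of Niwi\'nski and Walukiewicz~\cite{NW03}; our proof adapts the classical diagonalisation against analytic sets (see~\cite{Kec95}, and~\cite{Arn99} for a related self-referential construction).
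Our contribution is the test with exponent $n$, and the direct route from it to both theorems.

\section{Preliminaries}

\subparagraph{Trees.}
Let $\Sigma=2^{\mathit{AP}}$ for a finite non-empty set $\mathit{AP}$ of propositions.
A \emph{tree} is a map $t:\{0,1\}^*\to\Sigma$.
The temporal logics and automata below ignore the order of children, so this agrees with the unordered full binary trees of~\cite{BDMMP26}.
A \emph{branch} is an infinite path from the root; we also use the term for the word that labels it.
A set of trees is \emph{basic} if membership depends only on the labels of a fixed finite set of nodes.
The \emph{Borel} sets are obtained from the basic sets by countable unions and intersections. They are closed under complement, because the basic sets are.

\subparagraph{Temporal logics.}
\LTL formulae are built from propositions by $\neg$, $\lor$, $\X$ (next) and $\U$ (until). The operators $\land$, $\R$ (release), $\F$ and $\G$ are the usual abbreviations.
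The state formulae $\Phi$ and path formulae $\psi$ of \PCTL are given, with $\mathsf{Q}\in\{\E,\A\}$, by
\begin{align*}
\Phi &::= p \mid \neg p \mid \Phi\lor\Phi \mid \Phi\land\Phi \mid \mathsf{Q}\X\psi \mid \mathsf{Q}(\psi\U\psi) \mid \mathsf{Q}(\psi\R\psi),\\
\psi &::= \Phi \mid \psi\lor\psi \mid \psi\land\psi \mid \Y\psi \mid \tilde\Y\psi \mid \psi\Since\psi .
\end{align*}
Here $\Y$ is ``yesterday'', $\tilde\Y$ is its variant that is true at position $0$, and $\Since$ is ``since''. \APCTL is the fragment without $\E$.
As in~\cite{BDMMP26}, a quantifier at a node $v$ ranges over the infinite paths starting at $v$, and evaluates its argument at position $0$. Thus each quantifier restarts the past.
A tree satisfies $\Phi$ if its root does.

A \emph{pure past} formula is a path formula without quantifiers. Such formulae are closed under negation, since $\neg\Y\alpha$ is equivalent to $\tilde\Y\neg\alpha$, and $\neg(\alpha\Since\beta)$ to $\neg\beta\Since(\neg\beta\land(\neg\alpha\lor\tilde\Y\bot))$.

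\subparagraph{Word automata.}
A deterministic automaton is \emph{counter-free} if, whenever $u^k$ with $k\ge1$ leads from a state to itself, so does $u$.
Read as a \DBW, it accepts an infinite word if its run visits final states infinitely often.
\emph{Star-free} languages are obtained from finite languages by Boolean operations and concatenation.

\begin{theorem}[{\cite{Sch65,MP71,Kam68}; see~\cite{DG08}}]\label{thm:sf}
For $W\subseteq\Sigma^+$, the following are effectively equivalent:
\textup{(a)} $W$ is star-free;
\textup{(b)} $W$ is a union of classes of a finite-index congruence on $\Sigma^+$ such that, for some $k$, the words $u^k$ and $u^{k+1}$ are always congruent;
\textup{(c)} $W$ is the set of non-empty words accepted by a counter-free deterministic automaton;
\textup{(d)} $W$ is the set of words that satisfy a given pure past formula at their last position.
\end{theorem}

We use Ramsey's theorem as follows. Given a finite-index equivalence on $\Sigma^+$ and an infinite word, every infinite set of cut points in the word has an infinite subset such that all factors between two of its points are equivalent.

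\subparagraph{Weak tree automata.}
An \emph{alternating weak tree automaton} (\AWT) assigns to each state $q$ and letter $a$ a positive Boolean combination of atoms $(\Diamond,q')$ and $(\Box,q')$.
Its finitely many states are split into ordered components, each accepting or rejecting, and no transition leads to a higher component.
On a tree $t$, the transition for $q$ and $t(v)$ is an equation for the assertion ``$q$ accepts at $v$'', where $(\Diamond,q')$ and $(\Box,q')$ say that $q'$ accepts at some child and at both children of $v$.
The equations are solved from the lowest component upwards, taking the greatest solution in accepting components and the least in rejecting ones.
The tree is accepted if the initial state accepts at the root.
This is the equational presentation of \AFL (see~\cite{KV05}), and we identify the two formalisms.

\section{The congruence and the obstruction}\label{sec:cong}

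Until the end of Section~\ref{sec:neg}, fix an \LTL formula $\varphi$ with language $L$. List its subformulae as $\varphi_1,\dots,\varphi_n=\varphi$, so that each comes after its proper subformulae.

A \emph{valuation} is a vector $T\in\{0,1\}^n$, with one bit $T(\varphi_i)$ for each subformula.
For an infinite word $w$, let $\val(w)$ record which subformulae hold on $w$.
For a letter $a$, define $T'=a\cdot T$ bit by bit. A proposition is true in $T'$ if it belongs to $a$, the connectives $\neg$ and $\lor$ are evaluated within $T'$, and
\[
  T'(\X\alpha)=T(\alpha),\qquad
  T'(\alpha\U\beta)=T'(\beta)\lor\bigl(T'(\alpha)\land T(\alpha\U\beta)\bigr).
\]
Extend this to words by $(au)\cdot T=a\cdot(u\cdot T)$, so that $\val(uw)=u\cdot\val(w)$.
Write $u\equiv v$ if $u\cdot T=v\cdot T$ for all valuations $T$. This is a congruence of finite index on $\Sigma^+$, and $[u]$ denotes the class of $u$.

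\begin{lemma}\label{lem:cong}
For all non-empty words $u,u_k,v_k$:
\begin{enumerate}[(a)]
\item $u^n\equiv u^{n+1}$;
\item if $u_k\equiv v_k$ for all $k\ge0$, then $\val(u_0u_1\cdots)=\val(v_0v_1\cdots)$;
\item $\val(u^\omega)$ is obtained from $T=(0,\dots,0)$ by executing $T(\varphi_i):=(u\cdot T)(\varphi_i)$ for $i=1,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $i$ bits of $u\cdot T$ depend only on the first $i$ bits of $T$. Moreover, once the first $i-1$ bits of $T$ are fixed, the map
\[
  g:\ T(\varphi_i)\longmapsto(u\cdot T)(\varphi_i)
\]
is either constant or the identity. Both facts are immediate for letters and are preserved by composition. Note that $g$ is the identity only if $\varphi_i$ has the form $\alpha\U\beta$ and the bit of $\beta$ evaluates to $0$ at every letter of $u$.

(a) We show by induction on $i$ that the first $i$ bits of $u^k\cdot T$ are the same for all $k\ge i$. From $k=i-1$ onwards the first $i-1$ bits are fixed, so each further factor $u$ applies the same map $g$ to bit $i$. As $g\circ g=g$, that bit is fixed from $k=i$ onwards.

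(b) Let $T_k=\val(u_ku_{k+1}\cdots)$. We show by induction on $i$ that the classes $[u_0],[u_1],\dots$ determine bit $i$ of every $T_k$. The class $[u_k]$ and the first $i-1$ bits of $T_{k+1}$ determine a map $g_k$ as above, with $T_k(\varphi_i)=g_k(T_{k+1}(\varphi_i))$. If one of $g_k,g_{k+1},\dots$ is constant, the first such map gives the value of $T_k(\varphi_i)$. Otherwise $\varphi_i=\alpha\U\beta$ and $\beta$ holds nowhere in $u_ku_{k+1}\cdots$, so $T_k(\varphi_i)=0$.

(c) For $u^\omega$, all the maps $g_k$ in (b) are one map $g$, and in both cases bit $i$ equals $g(0)$. This is what step $i$ computes, given that the earlier bits are correct.
\end{proof}

Consequently, an obstruction yields a family of words on which $\varphi$ means ``finitely often''.

\begin{lemma}\label{lem:pattern}
If $\varphi$ has an obstruction, then there are non-empty words $r,s_0,s_1$ with $|s_0|=|s_1|$ such that, for all bits $b_0,b_1,\dots$, the word $r\,s_{b_0}s_{b_1}\cdots$ is in $L$ iff only finitely many $b_j$ equal~$1$.
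\end{lemma}

\begin{proof}
Let $(x,y,z)$ be an obstruction. Put $r=x(y^nz)^ny^n$, and let $s_0$ and $s_1$ be positive powers of $y$ and of $zy^n$ that have equal length. Then $r\,s_{b_0}s_{b_1}\cdots$ has the form
\[
  x\,y^{m_1}z\,y^{m_2}z\cdots
  \qquad\text{or}\qquad
  x\,y^{m_1}z\cdots y^{m_k}z\,y^\omega ,
\]
according to whether infinitely or finitely many $b_j$ equal $1$. Here $k$ and all $m_i$ are at least $n$.
By Lemma~\ref{lem:cong}(a,b), we may lower every $m_i$, and then $k$, to $n$ without affecting membership in $L$. This gives $x(y^nz)^\omega\notin L$ in the first case, and $x(y^nz)^ny^\omega\in L$ in the second.
\end{proof}

\section{Formulae without obstructions translate into APCTL}\label{sec:pos}

We first obtain an automaton on words, and then describe its runs along all branches at once.

\begin{lemma}\label{lem:dbw}
If $\varphi$ has no obstruction, then $L$ is recognised by a counter-free \DBW.
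\end{lemma}

\begin{proof}
Call a pair $(x,y)$ of non-empty words \emph{good} if $xy\equiv x$, $yy\equiv y$ and $xy^\omega\in L$. Let $M_y=[y]\setminus[y]\Sigma^+$ be the set of words in $[y]$ with no proper prefix in $[y]$, and put
\[
  W=\bigcup_{(x,y)\text{ good}}[x]\,M_y .
\]
The union has finitely many distinct terms, and every class is star-free by Lemma~\ref{lem:cong}(a) and Theorem~\ref{thm:sf}. So $W$ is star-free and has a counter-free deterministic automaton. To see that this automaton, read as a \DBW, recognises $L$, we show that $w\in L$ iff infinitely many prefixes of $w$ are in $W$.

Suppose $w\in L$. By Ramsey's theorem, $w=u_0u_1u_2\cdots$ with non-empty factors such that $u_1u_2\equiv u_1\equiv u_2\equiv\cdots$. The pair $x=u_0u_1$, $y=u_1$ is good, by Lemma~\ref{lem:cong}(b). For every $k\ge1$, the word $u_0\cdots u_k$ followed by the shortest prefix of $u_{k+1}$ that lies in $[y]$ is a prefix of $w$ in $W$.

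Conversely, suppose that infinitely many prefixes of $w$ are in $W$, and hence in $[x]M_y$ for one good pair $(x,y)$. At most one word of $M_y$ starts at any given point of $w$. So infinitely many cut points are preceded by a prefix in $[x]$ and followed by a factor in $[y]$. Thin them out so that each such factor ends before the next cut point, and apply Ramsey's theorem. We get $w=u_0u_1u_2\cdots$, where
\[
  u_0\equiv u_0u_1\equiv x,\qquad u_1\equiv u_2\equiv\cdots,\qquad\text{and $u_1$ has a prefix in $[y]$.}
\]
Put $z=u_1$. Then $xz\equiv x$, and $yz\equiv z$ because $yy\equiv y$. Hence $x(y^nz)^n\equiv x$, and $xy^\omega\in L$ gives $x(y^nz)^ny^\omega\in L$. As $(x,y,z)$ is not an obstruction, $x(y^nz)^\omega\in L$. Finally, $u_0\equiv x$ and $u_k\equiv y^nz$ for all $k\ge1$, so $w\in L$ by Lemma~\ref{lem:cong}(b).
\end{proof}

\begin{lemma}\label{lem:formula}
If $L$ is recognised by a \DBW, then $\triangle[L]$ is recognised by an \AWT. If the \DBW is counter-free, then $\triangle[L]$ is also definable in \APCTL.
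\end{lemma}

\begin{proof}
Let the \DBW be $\langle Q,\Sigma,\delta,q_I,F\rangle$. A tree is in $\triangle[L]$ iff it has the following property.
\begin{quote}
For every node $v$, if $q$ is the state reached on the path from the root to $v$ inclusive, then every infinite path starting at a child of $v$ has a non-empty prefix that leads from $q$ into $F$.
\end{quote}
If the \DBW is counter-free, Theorem~\ref{thm:sf} gives pure past formulae $\pi_{q,q'}$ that define the non-empty words leading from $q$ to $q'$. Since each quantifier restarts the past, the property is expressed by
\[
  \A\G\bigvee_{q\in Q}\Bigl(\pi_{q_I,q}\ \land\ \A\X\,\A\F\bigvee_{f\in F}\pi_{q,f}\Bigr).
\]
For an arbitrary \DBW, the property is checked by a two-copy automaton, as in~\cite{KV05,BDMMP26}. It has an accepting component $Q\times\{1\}$, a lower rejecting component $Q\times\{2\}$, and initial state $(q_I,1)$. Write $q'=\delta(q,a)$. On the letter $a$, the state $(q,1)$ moves to $(\Box,(q',1))\land(\Box,(q',2))$. The state $(q,2)$ moves to $\top$ if $q'\in F$, and to $(\Box,(q',2))$ otherwise.
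\end{proof}

\section{Obstructions rule out PCTL and the alternation-free $\mu$-calculus}\label{sec:neg}

We need only one simple property of the two target formalisms.

\begin{lemma}\label{lem:borel}
Every tree language definable in \PCTL or recognised by an \AWT is Borel.
\end{lemma}

\begin{proof}
We show by induction on a state formula that, for every node $v$, the trees in which it holds at $v$ form a Borel set. Literals and connectives are immediate.
The truth of a path formula $\psi$ at position $i$ of a path is a Boolean function of the truth of its state subformulae at positions $0,\dots,i$. For a fixed finite path it is therefore a Borel condition on the tree. This settles $\E\X\psi$ and $\A\X\psi$.
Next, $\E(\psi\U\psi')$ holds at $v$ iff, for some $k$, some path of length $k$ from $v$ already fulfils the until. By K\"onig's lemma, $\A(\psi\U\psi')$ holds iff, for some $k$, all of them do. Both conditions are countable unions of Borel sets. The release formulae are complements of conditions of the same kind.

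For an \AWT, we show by induction on components that ``$q$ accepts at $v$'' is a Borel condition. Each equation is monotone and mentions finitely many unknowns. Hence the least solution is the union, and the greatest the intersection, of the approximants obtained by finitely many iterations. Each approximant is a finite Boolean combination of basic sets and of conditions for lower components.
\end{proof}

It remains to show that an obstruction is incompatible with being Borel. We give the trees of a Borel set certificates, and build a tree that has a bad branch exactly when it has a certificate.

\begin{lemma}\label{lem:diag}
If $\varphi$ has an obstruction, then $\triangle[L]$ is not Borel.
\end{lemma}

\begin{proof}
Consider pairs $(t,\beta)$ of a tree and a sequence $\beta\in\Nat^\Nat$. A set $C$ of pairs is \emph{closed} if it contains $(t,\beta)$ whenever, for every $k$, it contains a pair that agrees with $(t,\beta)$ on the first $k$ levels of $t$ and the first $k$ entries of $\beta$.
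Every Borel set is analytic, that is, of the form $\{t\mid\exists\beta.\ (t,\beta)\in C\}$ with $C$ closed. Indeed, for a basic set, ignore $\beta$. For a countable union, let the first entry of $\beta$ select a member and the rest be a certificate for it. For a countable intersection, let $\beta$ interleave certificates for all members.

Suppose that $\triangle[L]$ has this form, and take $r,s_0,s_1$ from Lemma~\ref{lem:pattern}. Put $\ell=|s_0|=|s_1|$ and $d_j=|r|+j\ell$.
The \emph{code} of a branch is the sequence $c_0c_1\cdots$, where $c_j\in\{0,1\}$ is the direction it takes on entering depth $d_j$. A node at depth $d_j$ has the finite code $c_0\cdots c_j$.

We define a tree $t$ from the top down. Label the depths below $d_0$ so that every branch begins with $r$. Suppose that all nodes of depth less than $d_j$ are labelled. Call a node $v$ at depth $d_j$ \emph{alive} if
\begin{itemize}
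\item its code has the form $0^{k_0}1\,0^{k_1}1\cdots0^{k_m}1$, and
\item there is $(t',\beta)\in C$ such that $t'$ agrees with $t$ at all depths less than $d_j$, and $\beta$ begins with $k_0,\dots,k_m$.
\end{itemize}
Label the $\ell$ levels starting at $v$ so that every path through them reads $s_1$ if $v$ is alive, and $s_0$ otherwise. This completes the definition of $t$.

By Lemma~\ref{lem:pattern}, a branch of $t$ lies outside $L$ iff it meets infinitely many alive nodes.
If some branch does, its code has the form $0^{k_0}1\,0^{k_1}1\cdots$, and $(t,\beta)\in C$ for $\beta=(k_0,k_1,\dots)$, because $C$ is closed.
Conversely, if $(t,\beta)\in C$ for some $\beta=(k_0,k_1,\dots)$, then a branch with code $0^{k_0}1\,0^{k_1}1\cdots$ meets infinitely many alive nodes, all witnessed by $(t,\beta)$ itself.
Thus $t\notin\triangle[L]$ iff $(t,\beta)\in C$ for some $\beta$, that is, iff $t\in\triangle[L]$. This is a contradiction.
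\end{proof}

We can now close the cycle of implications.

\thmchar*

\begin{proof}
Lemma~\ref{lem:dbw} gives $1\Rightarrow2$. Lemma~\ref{lem:formula} gives $2\Rightarrow4$ and $3\Rightarrow6$, while $2\Rightarrow3$ and $4\Rightarrow5$ are trivial. Lemma~\ref{lem:borel} gives $5\Rightarrow7$ and $6\Rightarrow7$, and Lemma~\ref{lem:diag} gives $7\Rightarrow1$.
\end{proof}

Any class of weak automata that contains the two-copy automata of counter-free \DBW can thus be added to the list. This is the role that \HWT and universal \HWT play in the corresponding equivalence of~\cite{BDMMP26}.

\section{Both membership problems are decidable}

Besides Theorem~\ref{thm:char}, we use four textbook results.
Non-deterministic polynomial space equals \PSpace~\cite{Sav70}.
\LTL satisfiability is \PSpace-complete, and satisfiable formulae have ultimately periodic models~\cite{SC85}.
Every first-order definable language of infinite words is \LTL-definable~\cite{Kam68,GPSS80}.
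Equivalence of monadic second-order (\MSO) sentences over trees is decidable~\cite{Rab69}.

\thmdec*

\begin{proof}
\emph{Upper bound.}
By Theorem~\ref{thm:char} and closure of \PSpace under complement, it suffices to detect obstructions in non-deterministic polynomial space.
For any words $x,y,z$, the valuations
\[
  x(y^nz)^n\cdot\val(y^\omega)
  \qquad\text{and}\qquad
  x\cdot\val\bigl((y^nz)^\omega\bigr)
\]
can be computed, by Lemma~\ref{lem:cong}(c), with $O(n^2)$ queries of the form ``what is $u\cdot T$?'', where $u$ is one of $x,y,z$.
Run this computation without knowing the words, guessing and recording the answers. Check that $\varphi$ comes out true in the first valuation and false in the second.
For each of the three words we are left with a list of $O(n^2)$ pairs $(T_j,T'_j)$, and must verify that some non-empty word $u$ satisfies $u\cdot T_j=T'_j$ for all $j$.
Guess $u$ letter by letter from right to left, storing only the current images of the $T_j$. This takes $O(n^3)$ bits, and some sequence of guesses succeeds iff an obstruction exists.

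\emph{Lower bound.}
Given an \LTL formula $\chi$, take a fresh proposition $p$ and let $\varphi=\chi\land\F\G p$.
If $\chi$ is unsatisfiable, then $\varphi$ has no obstruction.
Otherwise $\chi$ has a model $xy^\omega$, with $x,y$ non-empty, in which $p$ holds everywhere. Let $z$ be $y$ with $p$ removed. Then $(x,y,z)$ is an obstruction: its first word satisfies both conjuncts, and its second violates $\F\G p$.
So $\varphi$ has an equivalent in \PCTL iff $\chi$ is unsatisfiable.

\emph{The converse problem.}
We follow the idea of~\cite{CD88}. For an infinite word $w$, let $t_w$ be the tree all of whose branches are labelled $w$.
Since $t_w\in\triangle[L]$ iff $w\in L$, a \PCTL formula $\Phi$ can define $\triangle[L]$ only for $L=L_\Phi:=\{w\mid t_w\models\Phi\}$.
In $t_w$, nodes of equal depth have identical subtrees, so path quantifiers offer no choice. Writing out the semantics of $\Phi$ therefore gives a first-order sentence $\theta$ on words that defines $L_\Phi$; all that remains of a path quantifier is its position, which bounds the past operators in its scope.
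In particular, $L_\Phi$ is \LTL-definable.
Hence $\Phi$ has an equivalent in \LTL iff it is equivalent to ``every branch satisfies $\theta$''. Both properties are effectively expressible in \MSO, so this is decidable.
\end{proof}

\section{Conclusions}

One test on three words determines whether an \LTL formula can be expressed in \APCTL, \PCTL or \AFL (Theorem~\ref{thm:char}), and this test is \PSpace-complete (Theorem~\ref{thm:dec}).
We have neither used nor reproved the equivalence between \PCTL and \HWT from~\cite{BDMMP26}, which concerns arbitrary \PCTL properties and is of independent interest.

The argument also applies when past operators look back to the root, as in~\cite{LS95}. The formula of Lemma~\ref{lem:formula} then becomes $\A\G\,\A\F\bigvee_{f\in F}\pi_{q_I,f}$, and in the other proofs the past of a node is read from the root.
Since our translation into \APCTL is effective, the reduction of $\LTL\mapsto\CTL$ to $\PCTL\mapsto\CTL$ observed in~\cite{BDMMP26} is retained. Deciding $\LTL\mapsto\CTL$ itself will need a finer invariant than ours, because being Borel does not distinguish \CTL from \PCTL.

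\begin{thebibliography}{99}

\bibitem{Arn99} A.~Arnold. The $\mu$-calculus alternation-depth hierarchy is strict on binary trees. \emph{RAIRO Theor. Inform. Appl.}, 33, 1999.

\bibitem{BDMMP26} M.~Benerecetti, D.~Della Monica, A.~Matteo, F.~Mogavero, and G.~Puppis. Deciding the common fragment of CTL with past and LTL. arXiv:2606.30405, 2026.

\bibitem{Boj08} M.~Boja\'nczyk. The common fragment of ACTL and LTL. In \emph{FoSSaCS}, 2008.

\bibitem{CMP92} E.~Chang, Z.~Manna, and A.~Pnueli. Characterization of temporal property classes. In \emph{ICALP}, 1992.

\bibitem{CD88} E.~M. Clarke and I.~A. Draghicescu. Expressibility results for linear-time and branching-time logics. In \emph{REX Workshop}, LNCS 354, 1988.

\bibitem{DG08} V.~Diekert and P.~Gastin. First-order definable languages. In \emph{Logic and Automata: History and Perspectives}. Amsterdam University Press, 2008.

\bibitem{GPSS80} D.~Gabbay, A.~Pnueli, S.~Shelah, and J.~Stavi. On the temporal analysis of fairness. In \emph{POPL}, 1980.

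\bibitem{Kam68} H.~Kamp. \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, UCLA, 1968.

\bibitem{Kec95} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KS05} A.~Ku\v{c}era and J.~Strej\v{c}ek. The stuttering principle revisited. \emph{Acta Informatica}, 41, 2005.

\bibitem{KSV06} O.~Kupferman, S.~Safra, and M.~Y. Vardi. Relating word and tree automata. \emph{Ann. Pure Appl. Logic}, 138, 2006.

\bibitem{KS21} O.~Kupferman and S.~Sickert. Certifying inexpressibility. In \emph{FoSSaCS}, 2021. arXiv:2101.08756.

\bibitem{KV05} O.~Kupferman and M.~Y. Vardi. From linear time to branching time. \emph{ACM Trans. Comput. Logic}, 6(2), 2005.

\bibitem{Lan69} L.~H. Landweber. Decision problems for $\omega$-automata. \emph{Math. Systems Theory}, 3:376--384, 1969.

\bibitem{LS95} F.~Laroussinie and Ph.~Schnoebelen. A hierarchy of temporal logics with past. \emph{Theor. Comput. Sci.}, 148, 1995.

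\bibitem{Mai00} M.~Maidl. The common fragment of CTL and LTL. In \emph{FOCS}, 2000.

\bibitem{MP90} Z.~Manna and A.~Pnueli. A hierarchy of temporal properties. In \emph{PODC}, 1990.

\bibitem{MP71} R.~McNaughton and S.~Papert. \emph{Counter-Free Automata}. MIT Press, 1971.

\bibitem{MSS92} D.~E. Muller, A.~Saoudi, and P.~E. Schupp. Alternating automata, the weak monadic theory of trees and its complexity. \emph{Theor. Comput. Sci.}, 97, 1992.

\bibitem{NW03} D.~Niwi\'nski and I.~Walukiewicz. A gap property of deterministic tree languages. \emph{Theor. Comput. Sci.}, 303, 2003.

\bibitem{PP04} D.~Perrin and J.-\'E. Pin. \emph{Infinite Words: Automata, Semigroups, Logic and Games}. Elsevier, 2004.

\bibitem{PW13} S.~Preugschat and Th.~Wilke. Effective characterizations of simple fragments of temporal logic using Carton--Michel automata. \emph{Log. Methods Comput. Sci.}, 9(2), 2013. arXiv:1303.5956.

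\bibitem{Rab69} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.}, 141, 1969.

\bibitem{Sav70} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.}, 4, 1970.

\bibitem{Sch65} M.-P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control}, 8, 1965.

\bibitem{SC85} A.~P. Sistla and E.~M. Clarke. The complexity of propositional linear temporal logics. \emph{J. ACM}, 32(3), 1985.

\bibitem{VW94} M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Inf. Comput.}, 115, 1994.

\end{thebibliography}

\end{document}
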